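\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\esf}{\mathbb{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathbf{g}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Ric}{Ric}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{Optimal estimates in the structure theorem\\ for finite index CMC surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Meeks and P\'erez proved that a constant mean curvature surface of bounded index, in a $3$-manifold of bounded geometry, has bounded curvature outside finitely many small pieces. They showed that a piece $\Delta$ of index $I$, with $e$ boundary curves and total spinning $m$, satisfies $2m+e-\chi(\Delta)\le 6I$. We replace $6I$ by $4I+2$ for orientable pieces, which covers every surface of nonzero mean curvature. For all pieces we prove $m+e\le 2I+2$ and $e\le I+1$. We construct examples in which these three bounds are attained for every $I\ge1$. For non-orientable pieces we replace $6I$ by $5I+1$.
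\end{abstract}

\section{Introduction}

Let $F\colon M\looparrowright X$ be an \emph{$H$-immersion}, that is, a surface immersed in a Riemannian $3$-manifold with constant mean curvature $H\geq 0$. Its \emph{index} is the largest dimension of a space of functions, compactly supported in the interior of $M$, on which
\[
Q(u)=\int_M|\nabla u|^2-\big(|A_M|^2+\Ric(N,N)\big)u^2
\]
is negative definite. Here $A_M$ is the second fundamental form and $N$ is a unit normal. For a one-sided surface one uses odd functions on the two-sided cover.

Meeks and P\'erez~\cite{MP} showed that an index bound confines the large curvature of $M$ to finitely many small compact pieces, and they bounded the topology of each piece linearly by its index. We determine the optimal form of their principal estimate for orientable pieces, and the optimal bound for the number of boundary curves of any piece.

\begin{definition}
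For an integer $I\ge0$ and numbers $\ve_0>0$, $H_0,A_0,K_0\ge0$, let $\Lambda=\Lambda(I,H_0,\ve_0,A_0,K_0)$ be the class of $H$-immersions $F\colon M\looparrowright X$ such that:
\begin{enumerate}[({A}1)]
\item $X$ is complete, with injectivity radius at least $\ve_0$ and sectional curvatures in $[-K_0,K_0]$.
\item $M$ is complete, $H\le H_0$, and the index is at most $I$.
\item If $\partial M\ne\varnothing$, then $\partial M$ is smooth, $|A_M|\le A_0$ within distance $\ve_0$ of $\partial M$, and some point of $M$ is farther than $\ve_0$ from $\partial M$.
\end{enumerate}
\end{definition}

We quote the parts of their Structure Theorem that our proofs use.

\begin{theorem}[{\cite[Theorem 1.2]{MP}}]\label{MPthm}
Given $\Lambda$ and $\tau\in(0,\pi/10]$, there are constants $A_1\ge A_0$ and $0<2\delta_1\le\delta\le\ve_0/2$ with the following property. Each $F\in\Lambda$ has points $p_1,\dots,p_k$, $0\le k\le I$, farther than $\ve_0$ from $\partial M$, and radii $r_i\in[\delta_1,\delta/2]$, such that:
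\begin{enumerate}[1.]
\item The components $\Delta_i\ni p_i$ of $F^{-1}(\overline B_X(F(p_i),r_i))$ are disjoint smooth compact domains. Their indices satisfy $I_i\ge1$ and $\sum I_i\le I$. Moreover $|A_M|(p_i)\ge A_1$, and $p_1$ is a maximum point of $|A_M|$.
\item Let $e_i$ be the number of boundary curves of $\Delta_i$. The part of $\Delta_i$ mapped outside $B_X(F(p_i),r_i/2)$ consists of $e_i$ annuli. In harmonic coordinates centered at $F(p_i)$, each is a finitely valued graph over a plane through the origin, of a function $u$ with $|u|/|x|+|\nabla u|\le\tau$. The sum $m_i$ of their multiplicities, called the \emph{total spinning}, is at least $2$.
\item $|A_M|<A_1$ on $\widetilde M=M\setminus\bigcup_i\mathrm{Int}(\Delta_i)$.
\item $2m_i+e_i-\chi(\Delta_i)\le 6I_i$, and the total geodesic curvature of $\partial\Delta_i$ differs from $2\pi m_i$ by at most $\tau/m_i$.
\end{enumerate}
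\end{theorem}

Let $g_i$ be the genus of $\Delta_i$, or of its oriented cover when $\Delta_i$ is non-orientable. Since $\Delta_i$ is mapped into a ball, it is orientable exactly when it is two-sided. In particular, it is orientable whenever $H>0$.

\begin{theorem}[Structure Theorem with improved estimates]\label{main}
The constants $A_1,\delta_1,\delta$ can be chosen so that all conclusions of \cite[Theorem 1.2]{MP} hold and, in addition:
\begin{enumerate}[A.]
\item \underline{Boundary estimates:} Every piece satisfies
\[
m_i+e_i\le 2I_i+2 .
\]
In particular, $e_i\le I_i+1$ and $m_i\le 2I_i+1$.
\item \underline{Orientable pieces:} If $\Delta_i$ is orientable, then
\[
2m_i+e_i-\chi(\Delta_i)\le 4I_i+2,\qquad\text{equivalently}\qquad g_i+m_i+e_i\le 2I_i+2 .
\]
Moreover $g_i\le 2I_i-2$, and the Gaussian curvature satisfies $-\int_{\Delta_i}K\le4\pi(2I_i-1)+\tau$.
\item \underline{Non-orientable pieces:} Otherwise, $2m_i+e_i-\chi(\Delta_i)\le5I_i+1$ and $g_i\le5I_i-6$.
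\item \underline{Loss of genus:} If $M$ is orientable of finite genus, then $g(M)-g(\widetilde M)\le 2I-k$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Optimality]\label{sharp}
Let $K_0>0$, let $e\ge2$ and $g\ge0$ be integers, and put $I=g+e-1$. For any choice of constants for which Theorem~\ref{MPthm} holds, $\Lambda$ contains a complete embedded minimal surface with $k=1$, with $\Delta_1$ orientable, and with
\[
I_1=I,\qquad g_1=g,\qquad m_1=e_1=e .
\]
Taking $g=0$ shows that the bounds $m_i+e_i\le2I_i+2$, $e_i\le I_i+1$ and $2m_i+e_i-\chi(\Delta_i)\le4I_i+2$ are attained for every value of the index.
\end{theorem}

For $I_i\ge2$ the upper bounds compare as follows.
\[
\begin{array}{l|c|l}
 & \text{\cite{MP}} & \text{Theorem~\ref{main}}\\ \hline
2m_i+e_i-\chi(\Delta_i),\ \text{orientable} & 6I_i & 4I_i+2\ \ \text{(optimal)}\\
e_i & 3I_i-2 & I_i+1\ \ \text{(optimal)}\\
m_i & 3I_i-1 & 2I_i+1\\
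g_i,\ \text{orientable} & 3I_i-4 & 2I_i-2\\
2m_i+e_i-\chi(\Delta_i),\ \text{non-orientable} & 6I_i & 5I_i+1\\
g_i,\ \text{non-orientable} & 6I_i-8 & 5I_i-6\\
g(M)-g(\widetilde M) & 3I-2 & 2I-k
\end{array}
\]
The other rows are not claimed to be optimal. In particular, we have not decided whether $4I_i+2$ also holds for non-orientable pieces. For the optimal genus bound of an orientable piece, our results only give a value between $I_i-1$ and $2I_i-2$.

The proof follows the plan of \cite{MP}: decompose a piece into complete branched minimal surfaces in $\R^3$, and apply to each of them the index estimate of Ros~\cite{Ros}, Chodosh--Maximo~\cite{CM} and Karpukhin~\cite{Kar}. In \cite[Section 5.6]{MP} this gives the bound $6I_i$ less a correction that depends on the hierarchy of blow-ups. We instead use two quantities $\gamma$ and $\sigma$ that are additive under gluing, up to the number of cycles of a graph. In these variables the Euclidean estimate implies inequalities without constant term, which survive any number of gluings. The only exceptions are stable one-sided branched surfaces such as Henneberg's, and they account for the weaker constant in item~C.

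For complete minimal surfaces in $\R^3$, the estimate of \cite{CM} reads $2m+e-\chi\le3I+3$. Theorem~\ref{sharp} shows that it fails for pieces of every index $I\ge2$. In the examples, ambient curvature stabilizes the horizontal translations of very thin necks.

For embedded minimal surfaces no branch points occur, and the degenerations were analyzed in \cite{CKM,BS,ABCS}. Caniato~\cite{Can} recently bounded the genus of a closed orientable two-sided minimal immersion by $8\,\mathrm{Index}+1$ plus a multiple of its area. That estimate is global and does not give the local constants above.

Section~\ref{s2} treats branched surfaces in $\R^3$, and Section~\ref{s3} decomposes degenerating pieces. Theorems~\ref{main} and~\ref{sharp} are proved in Sections~\ref{s4} and~\ref{s5}.

\section{Finitely branched minimal surfaces in $\R^3$}\label{s2}

Let $\Sigma$ be a complete connected minimal surface in $\R^3$ of finite total curvature, with finitely many branch points. Denote by $e$ its number of ends, by $m$ the sum of their multiplicities, by $B$ its total branching order, by $I(\Sigma)$ its index, and by $\overline\Sigma$ its conformal compactification. Define
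\[
\gamma=2-\chi(\overline\Sigma),\qquad \sigma=m+e-2-B .
\]
Thus $\gamma\ge0$, and $\gamma\ge1$ if $\Sigma$ is non-orientable. The branched Jorge--Meeks formula \cite[Proposition 3.2]{MP} states that
\begin{equation}\label{JM}
D:=-\frac1{2\pi}\int_\Sigma K=\gamma+\sigma,\qquad\text{and}\qquad \sigma\text{ is even}.
\end{equation}
In particular, $\int_\Sigma|A|^2=4\pi D\ge4\pi$ unless $\Sigma$ is flat.

The next estimate is due to Ros, Chodosh--Maximo and Karpukhin, and was assembled in this generality in \cite[Section 3]{MP}. We include a short version of Ros' argument.

\begin{lemma}\label{ros}
If $\Sigma$ is not flat, then $\gamma+2\sigma\le3I(\Sigma)+1$.
\end{lemma}

\begin{proof}
Let $\widehat\Sigma$ be $\overline\Sigma$ if this is orientable, and its oriented cover otherwise. Let $\widehat g$ be its genus. Orient it so that the Gauss map $N\colon\widehat\Sigma\to\esf^2$ is holomorphic, of degree $d$. Points have zero capacity, so $I(\Sigma)$ is the index of
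\[
Q(u)=\int_{\widehat\Sigma}|\nabla u|^2-|\nabla N|^2u^2,
\]
taken on odd functions in the non-orientable case.

View the holomorphic sections of $N^*T\esf^2$ as maps $V\colon\widehat\Sigma\to\R^3$ orthogonal to $N$. By Riemann--Roch they form a space of real dimension at least $2(2d+1-\widehat g)$. In the orientable case call this space $\mathcal V$; here $D=2d$ and $\gamma=2\widehat g$.

In the non-orientable case, composition with the deck transformation is an involution of this space. It anticommutes with the complex structure $V\mapsto N\times V$. The odd sections therefore form a subspace $\mathcal V$ of half the dimension; here $D=d$ and $\gamma=\widehat g+1$. In both cases
\[
\dim_\R\mathcal V\ge2D+2-\gamma=\gamma+2\sigma+2 .
\]

Away from the branch points of $N$, use the metric pulled back from $\esf^2$. Each $V\in\mathcal V$ is then a conformal vector field, so $\operatorname{tr}\nabla^2V=-V$. Its componentwise Laplacian satisfies
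\[
\Delta V+2V=-2(\operatorname{div}V)N .
\]
Since $V\perp N$, we get $Q(V_1)+Q(V_2)+Q(V_3)=0$.

Impose the $3I(\Sigma)$ linear conditions that each $V_j$ be orthogonal to the negative eigenfunctions. Then each $V_j$ lies in the kernel of $Q$, so $\operatorname{div}V=0$. Hence $V$ is locally a Killing field, and by analyticity $V=a\times N$ for some $a\in\R^3$. Therefore $\dim\mathcal V\le3I(\Sigma)+3$.
\end{proof}

\begin{lemma}\label{bubble}
We always have $\sigma\le2I(\Sigma)$. Moreover:
\begin{enumerate}[1.]
\item If $\Sigma$ is flat or unstable, then $\gamma+2\sigma\le4I(\Sigma)$.
\item If $\Sigma$ is stable and not flat, then it is non-orientable, $\gamma+2\sigma\le1$, and it has at least two branch points.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\Sigma$ is flat, \eqref{JM} gives $\gamma+2\sigma=-\gamma\le0$. If it is unstable, use Lemma~\ref{ros} and $3I(\Sigma)+1\le4I(\Sigma)$. This proves item~1.

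Suppose that $\Sigma$ is stable and not flat. It is non-orientable, since otherwise $Q(1)<0$. Lemma~\ref{ros} gives $\gamma+2\sigma\le1$, and hence $\sigma\le0$.

For the branch points we argue as in \cite[Lemma 3.4]{MP}. If there were at most one, the surface would have density at least $B+1$ at some point. As it is not a cone, monotonicity would give $m\ge B+2$, and so $\sigma\ge1$. This contradiction proves item~2. In both cases $\sigma\le2I(\Sigma)$.
\end{proof}

\section{Local pictures of degenerating pieces}\label{s3}

We write $\B(x,r)$ for Euclidean balls, $\B(r)=\B(0,r)$, and $\g_0$ for the Euclidean metric. Fix $\alpha\in(0,1)$.

\begin{definition}
Let $F_n\colon\Delta_n\looparrowright(\overline\B(1),\g_n)$ be $H_n$-immersions of compact connected surfaces, with $\partial\Delta_n=\{|F_n|=1\}$. The sequence is \emph{conical} if:
\begin{enumerate}[(C1)]
\item $\g_n\to\g_0$ in $C^{1,\alpha}(\B(2))$, the sectional curvatures of $\g_n$ tend uniformly to zero, and $H_n\to0$.
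\item The areas, the indices and the integrals $\int_{\Delta_n}|A_n|^2$ are bounded.
\item For some $a\in(0,1)$, the parts $\{|F_n|\ge a\}$ converge in $C^2$ to a union of $e\ge1$ annuli. Each of these finitely covers the intersection of $\{a\le|x|\le1\}$ with a plane through the origin.
\end{enumerate}
The sequence is \emph{centered} if (C3) holds for every $a\in(0,1)$.
\end{definition}

By Gauss--Bonnet, $\chi(\Delta_n)$ is bounded. We always pass to a subsequence along which the topological type and the index $I(\Delta)$ are constant, and $\int|A_n|^2$ has a limit $E(\Delta)$. The covering degrees in (C3) are the \emph{multiplicities} of the boundary curves. With $m$ denoting their sum, we put
\begin{equation}\label{inv}
\gamma(\Delta)=2-\chi(\Delta_n)-e,\qquad\sigma(\Delta)=m+e-2 .
\end{equation}

The following compactness statement is standard; compare \cite{CS} and \cite[Section 5.5]{MP}.

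\begin{lemma}\label{cpt}
Let $\{F_n\}$ be conical and let $G_n=(F_n-x_n)/t_n$. Assume either that $(x_n,t_n)=(0,1)$ and $U=\B(1)$, or that $x_n\to0$, $t_n\to0$ and $U=\R^3$. After passing to a subsequence:
\begin{enumerate}[1.]
\item The push-forwards under $G_n$ of the measures $|A_n|^2dA$ converge on $U$ to a finite measure $\mu$. Let $Z$ be the finite set of atoms of $\mu$ of mass at least $4\pi$.
\item Over $U\setminus Z$, the $G_n$ converge locally in $C^2$, as immersions, to a proper minimal immersion.
\item By adding a finite set $Y$ of points mapped into $Z$, this limit extends to a proper branched minimal immersion $f\colon\Sigma\to U$.
\item If $U=\R^3$, then $\Sigma$ has finitely many components, each of the type considered in Section~\ref{s2}.
\end{enumerate}
\end{lemma}

\begin{proof}
Item~1 follows from (C2). The monotonicity formula bounds the area in a ball of radius $r$ by $Cr^2$. Suppose that the second fundamental forms are unbounded near $x\in U$. Rescaling at points of almost maximal curvature produces a complete non-flat minimal surface in $\R^3$, which has $\int|A|^2\ge4\pi$. Thus $x\in Z$. Away from $Z$, the area and curvature bounds and Schauder estimates give item~2.

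The limit has $\int|A|^2<\infty$. The same rescaling argument therefore shows that $|A|\,|f-z|\to0$ as $f\to z\in Z$. So $|f-z|^2$ is strictly convex on the part of the surface near $z$. It follows that the preimage of a small punctured ball about $z$ is a finite union of annuli. The quadratic area bound and a logarithmic cutoff show that these are conformally punctured disks. The bounded harmonic map $f$ extends across the punctures, which gives item~3.

When $U=\R^3$, the same reasoning at infinity gives finitely many annular ends of finite total curvature. This proves item~4.
\end{proof}

\begin{proposition}\label{dec}
Let $\{\Delta_n\}$ be conical. After passing to a subsequence, there exist
\begin{itemize}
\item surfaces $\Sigma_1,\dots,\Sigma_c$ as in Section~\ref{s2}, with disjoint union $\Sigma$,
\item a finite set $Y\subset\Sigma$ containing all the branch points, and
\item centered conical sequences $P_1,\dots,P_s$, with $s\ge0$,
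\end{itemize}
which have the following properties.
\begin{enumerate}[1.]
\item $\Sigma$ has $e$ ends, and their multiplicities add up to $m$.
\item Topologically, $\Delta_n$ is obtained from $\Sigma$ by truncating the ends, removing a small disk about each $y\in Y$, and gluing in the $P_j$ along all their boundary curves. The curve glued at $y$ has multiplicity $1+B(y)$, where $B(y)\ge0$ is the branching order at $y$.
\item $I(\Delta)\ge\sum_aI(\Sigma_a)+\sum_jI(P_j)$.
\item If $\{\Delta_n\}$ is centered, then $E(P_j)\le E(\Delta)-1$ for all $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $E=E(\Delta)$. We first choose the scale that defines $\Sigma$.

\medskip\noindent\textbf{Case 1: the sequence is not centered, or $E<4\pi$.}
Apply Lemma~\ref{cpt} with $G_n=F_n$. Every component of the limit reaches the unit sphere, since $\R^3$ contains no closed branched minimal surface. It therefore contains one of the flat annuli in (C3), and it is planar by analyticity. Extend these annuli to infinity in their planes, and call the result $\Sigma$. Item~1 holds. If $E<4\pi$ then $Z=\varnothing$, so there will be no $P_j$ and item~4 is vacuous.

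\medskip\noindent\textbf{Case 2: the sequence is centered and $E\ge4\pi$.}
Let $\overline\B(x_n,t_n)$ be a closed ball of least radius such that $\int|A_n|^2\le1$ on the part of $\Delta_n$ mapped outside it. Then $t_n>0$. Since the sequence is centered, $t_n\to0$ and $x_n\to0$. Let $\Sigma$ be the limit of $G_n=(F_n-x_n)/t_n$ given by Lemma~\ref{cpt}. We have
\begin{equation}\label{atom}
\mu(\{z\})\le E-1\qquad\text{for all }z\in Z .
\end{equation}
Otherwise the ball $\overline\B(x_n+t_nz,t_n/2)$ would contradict the minimality of $t_n$.

We next examine the region $\mathcal N_n=\{Rt_n\le|F_n-x_n|\le1/2\}$ for large $R$. Consider any radii $r_n\le1/2$ with $r_n/t_n\to\infty$. We claim that near the unit sphere a subsequence of $(F_n-x_n)/r_n$ converges to a flat surface. If $r_n\not\to0$, this follows from (C3). If $r_n\to0$, apply Lemma~\ref{cpt} at scale $r_n$. The limit measure has mass at most $1<4\pi$ away from the origin. Hence each component of the limit is a finitely covered plane, branched at most over the origin.

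Consequently, for $R$ and $n$ large, the product of $|F_n-x_n|$ and the Euclidean second fundamental form is small on $\mathcal N_n$. Every critical point of $|F_n-x_n|$ in $\mathcal N_n$ is then a nondegenerate local minimum. Such a point would create a new component of the sublevel sets. As there are no saddle points, this component could never merge with another one. But the sublevel set at level $1/2$ is connected by (C3), and the one at level $Rt_n$ is nonempty. So there are no critical points, and $\mathcal N_n$ consists of $e$ annuli.

It also follows that all the limit planes above pass through the origin, since any other plane would produce a local minimum in $\mathcal N_n$. Increase $R$ if necessary. Then each closed curve of $\mathcal N_n$ at a level $r$ has length within $r$ of $2\pi qr$, for some integer $q$. By continuity, $q$ is constant along each annulus. Comparing the levels $Rt_n$ and $1/2$ shows that the ends of $\Sigma$ match the boundary curves of $\Delta_n$, with equal multiplicities. This is item~1.

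\medskip\noindent\textbf{The sequences $P_j$.}
In either case, blow-ups of $f$ at a point $y\in Y$ converge to a $(1+B(y))$-fold covering of a plane through the origin. Choose $\rho_n\to0$ slowly. Let the $P_j$ be the components of the sets $G_n^{-1}(\overline\B(z,\rho_n))$, $z\in Z$, translated by $-z$ and dilated by $1/\rho_n$.

Each $P_j$ has nonempty boundary because $\Delta_n$ is connected. Their boundary curves correspond bijectively to the points of $Y$. If $\rho_n\to0$ slowly enough, the convergence of $G_n$ away from $Z$ gives item~2, and gives (C3) for each $P_j$ and every $a$. Conditions (C1) and (C2) are inherited, the area bound coming from monotonicity. A sequence $P_j$ lying over $z$ has $E(P_j)\le\mu(\{z\})$, so item~4 follows from \eqref{atom}.

Finally, points have zero capacity. Hence $I(\Sigma_a)$ is realized by variations compactly supported in $\Sigma_a\setminus Y$. The index forms converge on such supports. For large $n$ these variations can therefore be transplanted to $\Delta_n$, away from all the $P_j$. This gives item~3.
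\end{proof}

\section{The proof of Theorem~\ref{main}}\label{s4}

\subsection{Counting index, genus and total spinning}

\begin{theorem}\label{count}
For a conical sequence, write $\gamma=\gamma(\Delta)$, $\sigma=\sigma(\Delta)$ and $I=I(\Delta)$. Then:
\begin{enumerate}[1.]
\item $\sigma$ is even and $\sigma\le2I$.
\item If the $\Delta_n$ are orientable, then $\gamma+2\sigma\le4I$.
\item In all cases, $\gamma+2\sigma\le\max\{5I-1,0\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We show that the theorem holds for $\{\Delta_n\}$ provided it holds for the sequences $P_j$ of Proposition~\ref{dec}. This suffices. By item~4 of that proposition, induction on $\lfloor E\rfloor$ proves the theorem for centered sequences; when $E<1$ there are no $P_j$. One more application then proves it for all conical sequences.

Form a graph whose vertices $W$ are $\Sigma_1,\dots,\Sigma_c,P_1,\dots,P_s$. Each $y\in Y$ gives an edge, joining the component containing $y$ to the $P_j$ glued at $y$. The graph is connected, so its first Betti number is
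\[
b=|Y|-c-s+1\ge0 .
\]
Let $B$ be the total branching order of $\Sigma$. Item~2 of Proposition~\ref{dec} gives $\sum_je(P_j)=|Y|$ and $\sum_jm(P_j)=|Y|+B$. Therefore
\[
\sum_W\sigma(W)=(m+e-2c-B)+(2|Y|+B-2s)=\sigma+2b .
\]
Adding Euler characteristics gives
\[
\chi(\Delta_n)=\Big(2c-\sum_a\gamma(\Sigma_a)-e-|Y|\Big)+\Big(2s-\sum_j\gamma(P_j)-|Y|\Big),
\]
that is, $\gamma=\sum_W\gamma(W)+2b$. In summary,
\begin{equation}\label{add}
\sigma=\sum_W\sigma(W)-2b,\qquad
\gamma+2\sigma=\sum_W(\gamma+2\sigma)(W)-2b,\qquad
I\ge\sum_WI(W).
\end{equation}

Item~1 follows from \eqref{add}, \eqref{JM} and Lemma~\ref{bubble}. If $\Delta_n$ is orientable, then so is every $W$. In that case no $\Sigma_a$ is stable and non-flat, and item~2 follows in the same way.

For item~3, let $h$ be the number of stable non-flat $\Sigma_a$, and let $t$ be the number of $P_j$ with $I(P_j)\ge1$. Every unstable vertex has $(\gamma+2\sigma)(W)\le5I(W)-1$. The $h$ exceptional vertices contribute at most $1$ each. All other stable vertices contribute at most $0$. This proves item~3 when $h=0$, and in general it gives
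\begin{equation}\label{nonor}
\gamma+2\sigma\le5I-t+h-2b .
\end{equation}

Suppose that $h\ge1$. Each exceptional vertex has at least two branch points. A sequence $P_j$ glued at a branch point has $m(P_j)>e(P_j)$. Thus $\sigma(P_j)\ge1$, and $P_j$ is unstable by item~1. The graph therefore contains a subgraph with at most $h+t$ vertices and at least $2h$ edges. Hence $b\ge h-t+1$, and \eqref{nonor} yields $\gamma+2\sigma\le5I-1-b\le5I-1$.
\end{proof}

\subsection{Choice of the constants}

For each integer $n\ge1$ we have $\Lambda\subset\Lambda(I,H_0,\ve_0/n,A_0+1,K_0)$. Apply \cite[Theorem 1.2]{MP} to the larger class, with $\tau/n$ in place of $\tau$. The resulting constants also satisfy its conclusions for the original parameters. The only point to check is that $p_i$ is farther than $\ve_0$ from $\partial M$, and this follows from $|A_M|(p_i)\ge A_1>A_0$.

Define $\gamma$ and $\sigma$ for a piece by \eqref{inv}. We claim that, for $n$ large, every piece of every $F\in\Lambda$ satisfies the three conclusions of Theorem~\ref{count}.

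Otherwise there is a sequence of pieces $\Delta_n$, of radii $r_n\le\ve_0/(4n)$, that violate one of them. Dilate by $1/r_n$ and use harmonic coordinates, normalized by a linear map so that the metric is Euclidean at the origin. The $C^{1,\alpha}$ harmonic radius is bounded below in terms of $\ve_0$ and $K_0$ \cite{HH}, so (C1) holds.

By item~4 of Theorem~\ref{MPthm}, the numbers $m$, $e$ and $\chi(\Delta_n)$ are bounded. By item~2 and Schauder estimates, a subsequence converges in $C^2$ over compact subsets of $\{1/2<|x|<1\}$. The limit consists of finitely covered annuli in planes through the origin.

Let $\Delta_n'$ be the part of $\Delta_n$ in the coordinate ball $\overline\B(3/4)$. It has the same topology and the same $m$ and $e$ as $\Delta_n$, and its index is no larger. The divergence theorem, applied to the position vector, bounds its area. The Gauss equation and Gauss--Bonnet then bound $\int_{\Delta'_n}|A_n|^2$. After a dilation by $4/3$, the sequence $\{\Delta_n'\}$ is conical. This contradicts Theorem~\ref{count} and proves the claim.

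\subsection{Proof of items A--D}

Fix $n$ as in the claim. Item~A is the inequality $\sigma\le2I_i$, combined with $1\le e_i\le m_i$.

Since $m_i\ge2$ and $\sigma$ is even, we have $m_i+e_i\ge4$, that is, $\sigma\ge2$. Also
\[
2m_i+e_i-\chi(\Delta_i)=\gamma+2\sigma+2,
\]
where $\gamma=2g_i$ for an orientable piece and $\gamma=g_i+1$ otherwise. This gives item~C and the topological statements in item~B. For an orientable piece, Gauss--Bonnet gives
\[
-\int_{\Delta_i}K\le2\pi\big(m_i-\chi(\Delta_i)\big)+\tau\le2\pi(4I_i+2-m_i-e_i)+\tau\le4\pi(2I_i-1)+\tau .
\]
Finally, removing $\Delta_i$ from an orientable surface lowers its genus by at most
\[
g_i+e_i-1\le2I_i+1-m_i\le2I_i-1 .
\]
Summing over $i$ gives item~D. \qed

\section{The proof of Theorem~\ref{sharp}}\label{s5}

We join $e$ parallel planes by $I=g+e-1$ very thin catenoidal necks, and then change the ambient metric to make the surface minimal. Adjusting the metric to a glued surface is a known device; compare \cite{CD}. Here we must also keep the ambient curvature bounded and compute the index exactly.

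Let $\rho>0$ be small, and put
\[
T=\rho^{-3},\qquad \ell=\rho/\cosh T .
\]
The constants $c$ and $C$ below do not depend on $\rho$.

\subsection{The surface}

Start with the planes $\{x_3=2j\ell T\}$, $j=1,\dots,e$. Choose $j_1,\dots,j_I\in\{1,\dots,e-1\}$ so that every value occurs. For each $i$, place a translate of the neck
\[
\mathcal C=\{(\ell\cosh s\cos\theta,\ \ell\cosh s\sin\theta,\ \ell s):|s|\le T\}
\]
with center $(6i\rho,0,(2j_i+1)\ell T)$. Its boundary circles have radius $\rho$ and lie in the planes numbered $j_i$ and $j_i+1$.

Let $r$ be the distance to the axis of the neck. Beyond $r=\rho$, the catenoid continues as two graphs at heights $\pm\ell(T+w(r/\rho))$ relative to its center, where
\[
w(x)=\operatorname{arccosh}(x\cosh T)-T .
\]
The function $w$ and each of its derivatives are bounded on $[1,2]$, uniformly in $\rho$. Fix a smooth function $\zeta$ equal to $1$ near $1$ and to $0$ near $2$. Remove the disks $\{r<2\rho\}$ from the two planes. Join what remains to the neck by the \emph{transition annuli}, the graphs of $\pm\ell(T+(\zeta w)(r/\rho))$ over $\rho\le r\le2\rho$.

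The result is a smooth, complete, connected, embedded surface $M$ of genus $g$. Let $N$ be its Euclidean unit normal, $A$ its Euclidean second fundamental form, and $\eta=\operatorname{tr}A$. The function $\eta$ is supported in the transition annuli, and on them
\begin{equation}\label{trans}
|\nabla^qA|\le C\ell\rho^{-2-q},\qquad q=0,1,2 .
\end{equation}

\subsection{The ambient metric}

There is $c>0$ such that the normal coordinates $(p,t)\mapsto p+tN(p)$ are defined for $|t|<c\ell$ along all of $M$, and for $|t|<c\ell T$ along the transition annuli. Fix a cutoff function $\beta$ supported in $(-c,c)$ and equal to $1$ near $0$. For a constant $\lambda>0$, set
\[
\psi=\tfrac12\,\eta(p)\,t\,\beta\Big(\frac t{\ell T}\Big)+\tfrac12\,\lambda\,t^2\beta\Big(\frac t\ell\Big),
\qquad X=(\R^3,e^{2\psi}\g_0),
\]
where $\psi$ is extended by zero.

By \eqref{trans}, the Hessian of the first term is $O(\rho^{-2}T^{-1})=O(\rho)$. The Hessian of the second is at most $C\lambda$, because $|D^2t|\le C/\ell$ on its support. Also $\|\psi\|_{C^1}\to0$ as $\rho\to0$. The sectional curvatures of $X$ are therefore bounded in absolute value by $C(\lambda+\rho)$.

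Fix $\lambda$ so that this bound is less than $\min\{K_0,\pi^2/\ve_0^2\}$ for small $\rho$. Then the conjugate radius of $X$ exceeds $\ve_0$. Geodesics of $X$ have Euclidean curvature tending to zero with $\rho$, so there is no geodesic loop of length at most $2\ve_0$. Hence $X$ satisfies (A1).

Along $M$ we have $\psi=0$, $\partial_N\psi=\eta/2$ and $\partial_N^2\psi=\lambda$. It follows that the Euclidean Laplacian of $\psi$ there is $\lambda-\eta^2/2$. The induced metric is unchanged, and the formulas for a conformal change give
\[
A_M=A-\tfrac\eta2\,\g_0|_{TM},\qquad \Ric_X(N,N)=-2\lambda+\tfrac12\eta^2 .
\]
Thus $M$ is minimal in $X$, and its index form is
\begin{equation}\label{Qex}
Q(u)=\int_M|\nabla u|^2+(2\lambda-|A|^2)u^2 .
\end{equation}

\subsection{The index}

Each neck is unstable for small $\rho$. Indeed, the catenoid has a compactly supported unstable variation, and on its rescaling the term $2\lambda\int u^2$ is $O(\ell^2)$. So the index is at least $I$.

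For the reverse inequality, we show that $Q(u)\ge0$ whenever $u$ has mean zero on each of the $I$ waist circles. Outside the necks the integrand in \eqref{Qex} is nonnegative, by \eqref{trans}. On a half-neck $\{0\le s\le T\}$, expand $u$ in a Fourier series in $\theta$. A coefficient $\varphi(s)$ of frequency $q$ contributes a positive multiple of
\[
Q_q(\varphi)=\int_0^T\varphi'^2+\big(q^2-2\sech^2s+2\lambda\ell^2\cosh^2s\big)\varphi^2\,ds .
\]
This is nonnegative for $q\ge2$.

For $q=0$ we have $\varphi(0)=0$. Writing $\varphi=v\tanh s$ and integrating by parts gives
\[
Q_0(\varphi)\ge\int_0^Tv'^2\tanh^2s\,ds+v(T)^2\tanh T\sech^2T\ge0 .
\]

For $q=1$, write $\varphi=v\sech s$ and put $J=\int_0^Tv'^2\sech^2s\,ds$. Then
\begin{equation}\label{q1}
Q_1(\varphi)=J-v(T)^2\tanh T\sech^2T+2\lambda\ell^2\int_0^Tv^2\,ds .
\end{equation}
For $T$ large and $s\in[0,T]$, the Cauchy--Schwarz inequality gives
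\[
|v(T)-v(s)|^2\le J\int_0^T\cosh^2\le\tfrac23J\cosh^2T .
\]
Since $(x+y)^2\le\frac32x^2+3y^2$, we obtain $v(T)^2\le J\cosh^2T+3v(s)^2$. Average this over $s$, and use $\sech T=\ell/\rho$ and $T=\rho^{-3}$. The result is
\[
v(T)^2\sech^2T\le J+3\rho\,\ell^2\int_0^Tv^2\,ds .
\]
By \eqref{q1}, $Q_1\ge0$ as soon as $3\rho\le2\lambda$. Hence $M$ has index exactly $I$, and the inclusion $M\subset X$ belongs to $\Lambda$.

\subsection{The piece $\Delta_1$}

Let $A_1,\delta_1,\delta$ be any constants for which Theorem~\ref{MPthm} holds, and let $\rho\to0$. The maximum of $|A_M|$ equals $\sqrt2/\ell$ and is attained only on the waist circles. It eventually exceeds $A_1$, so $k\ge1$ and $p_1$ lies on a waist.

The ball $\overline B_X(p_1,r_1)$ has radius in $[\delta_1,\delta/2]$, so it contains all the necks and transition annuli. Its boundary is $C^1$-close to a round sphere, and so it meets each of the $e$ planes in one nearly round circle. Thus $\Delta_1$ is orientable of genus $g$, with $m_1=e_1=e$.

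Since $\Delta_1$ contains all the necks, $I_1=I$. Item~1 of Theorem~\ref{MPthm} then forces $k=1$. \qed

\end{document}
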